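\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thmb}{Theorem}
\renewcommand{\thethmb}{\Alph{thmb}}
\newtheorem{cor}[thmb]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title[Weierstrass equations and Gorenstein models]{Weierstrass equations and Gorenstein models of degree $1$ del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

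\begin{abstract}
We give an elementary proof of Loginov's theorem that a degree $1$ del Pezzo fibration with an action of a finite group $G$ has an equivariant model with Gorenstein canonical singularities. The model is obtained by clearing denominators and cancelling common factors in the Weierstrass equation of the generic fiber. We also give a short proof of the embedding into a $\PP(1,1,2,3)$-bundle, and show by an example that $\QQ$-factoriality of the model must be understood equivariantly.
\end{abstract}

\maketitle

\section*{Introduction}

The Minimal Model Program (MMP) turns a uniruled threefold into a Fano variety, a conic fibration or a del Pezzo fibration. In the last two cases one then looks for a birational model whose singularities and degenerate fibers are under control. For conic fibrations this was done by Sarkisov \cite{Sa}, and equivariantly by Avilov \cite{Av}. For del Pezzo fibrations, terminal models of small index were constructed by Corti \cite{Co} in degree at least $2$ (see also \cite{Ko97}), and by Abban, Fedorchuk and Krylov \cite{AFK} in degree $1$.

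In degree $1$ a terminal standard model cannot always be chosen Gorenstein \cite[1.18]{Co}. Loginov \cite{Lo} showed that a Gorenstein model does exist if canonical singularities are allowed, over any field of characteristic $0$ and compatibly with a finite group $G$. We give new proofs of his results, which read as follows (see \S\ref{section-1} for the terminology).

\begin{thmb}\label{thm-A}
Let $\pi\colon X\to C$ be a proper $G$-morphism from a projective $G$-threefold to a $G$-curve. Assume that the generic fiber $X_\eta$ is a non-singular del Pezzo surface of degree $1$, and that $-K_X$ and the $G$-components of fibers generate $\Pic^G(X/C)$. Let $C'$ be the non-singular projective model of $C$. Then there are a generalised $G$-del Pezzo fibration $\sigma\colon Y\to C'$ and a commutative diagram
\[
\xymatrix{
X \ar@{-->}[r]^{\chi}\ar[d]_{\pi} & Y\ar[d]^{\sigma}\\
C\ar@{-->}[r]&C'
}
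\]
with the following properties:
\begin{enumerate}
\item $\chi$ is a birational $G$-map which is an isomorphism on the generic fibers;
\item $Y$ has Gorenstein canonical singularities;
\item all geometric fibers of $\sigma$ are reduced and irreducible;
\item\label{item-fact} every $G$-invariant Weil divisor on $Y$ is Cartier, so $Y$ is $G\QQ$-factorial. If $\Pic X_\eta$ has rank $1$, for instance if $G$ is trivial, then every Weil divisor on $Y$ is Cartier.
\end{enumerate}
\end{thmb}

\begin{cor}\label{cor-B}
Every $G\QQ$-del Pezzo fibration of degree $1$ has a $G\QQ$-factorial Gorenstein canonical model with the same generic fiber and with reduced irreducible fibers.
\end{cor}

\begin{thmb}\label{thm-C}
Let $\sigma\colon Y\to C$ be any generalised $G$-del Pezzo fibration of degree $1$. Then $Y$ embeds, over $C$ and $G$-equivariantly, into a Zariski locally trivial bundle $\PP_C(1,1,2,3)$ with fiber $\PP(1,1,2,3)$.
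\end{thmb}

The assumption on $\Pic^G(X/C)$ is used only for property \eqref{item-fact}, which needs a comment. The statements in \cite{Lo} say ``$\QQ$-factorial'', while the property that the proof of \cite[Theorem 4.3]{Lo} sets out to check is $G\QQ$-factoriality. The equivariant reading is the only possible one: Proposition \ref{prop-example} gives an example with $|G|=2$ in which no Gorenstein model is $\QQ$-factorial in the ordinary sense.

The proof in \cite{Lo} develops the MMP approach to Gorenstein models of Alexeev \cite{Al} and Corti \cite[\S3]{Co}. It runs the equivariant MMP twice. It also uses birational rigidity of the generic fiber, the fact that threefold canonical thresholds do not accumulate at $1$, a terminal modification and the contraction theorem. We use none of these. We write the generic fiber as
\[
w^2=z^3+a(x,y)z+b(x,y)
\]
and prove that an integral equation of this form defines a canonical threefold, unless $t^4\mid a$ and $t^6\mid b$ for a local parameter $t$ on the base. Such factors are removed by rescaling $x$ and $y$ simultaneously, and this is automatically equivariant. In contrast with the stability method of \cite{Ko97} and \cite{AFK}, there is no optimal coordinate system to find and no case analysis of singular points.

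Our criterion is modelled on the classical theory of minimal Weierstrass equations of elliptic surfaces \cite{Ta}, \cite{Kas}. The closest earlier work on threefolds known to us is that of Grinenko \cite{Gr00}. He uses the same normal form to compare given terminal Gorenstein models, and notes that the divisibility above rules out terminal singularities. Our proof of the criterion rests on one fact, that a logarithmic form has at most simple poles. Estimating derivatives along a divisorial valuation in this way is a known device, cf.\ \cite[\S4]{ELSV}. For Theorem \ref{thm-C} we use the standard method of hyperplane sections, cf.\ \cite[\S3]{Gr02}, which avoids the classification of singular del Pezzo surfaces.

In \S\ref{section-1} we fix the terminology. In \S\ref{section-2} we prove the criterion, Proposition \ref{prop-criterion}, and in \S\ref{section-3} we deduce Theorem \ref{thm-A} and Corollary \ref{cor-B}. The remaining sections are not needed for these two results: \S\ref{section-4} proves Theorem \ref{thm-C}, and \S\ref{section-5} contains the example.

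\section{Preliminaries}\label{section-1}

The ground field $k$ is an arbitrary field of characteristic $0$. The finite group $G$ need not act faithfully, and it may act non-trivially on the base curve. The function field of the base curve is denoted by $K$. A $G$-variety is \emph{$G\QQ$-factorial} if each $G$-invariant Weil divisor has a non-zero multiple that is Cartier.

\begin{defin}
Let $\sigma\colon Y\to C$ be a $G$-morphism with connected fibers from a normal projective threefold onto a non-singular curve, with $-K_Y$ ample over $C$. Its \emph{degree} is $K_{Y_\eta}^2$. It is a \emph{generalised $G$-del Pezzo fibration} if $Y$ has Gorenstein canonical singularities. It is a \emph{$G\QQ$-del Pezzo fibration} if $Y$ is terminal and $G\QQ$-factorial and $\rho^G(Y/C)=1$.
\end{defin}

\begin{remark}\label{rem-pic}
The group $\Pic^G(X/C)$ consists of the $G$-invariant divisor classes modulo numerical equivalence over $C$. As in the proof of \cite[Proposition 2.2]{Lo}, the assumption of Theorem \ref{thm-A} is understood to apply to all $G$-invariant Weil divisors. This is automatic if $X$ is $G\QQ$-factorial, and otherwise it cannot be avoided (Remark \ref{rem-cartier}). We use only the following consequence:
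\begin{equation}\label{eq-P}
\text{if $D$ is a $G$-invariant divisor on $X_\eta$, then $D\sim mK_{X_\eta}$ for some $m\in\mathbb Z$.}
\end{equation}
Indeed, the assumption applied to the closure of $D$ gives $D\equiv mK_{X_\eta}$ with $m\in\QQ$. Then $m=D\cdot K_{X_\eta}$ is an integer, and numerical and linear equivalence agree on a non-singular del Pezzo surface. The same argument gives \eqref{eq-P} for a $G\QQ$-del Pezzo fibration of degree $1$.
\end{remark}

The variables $x,y,z,w$ always have degrees $1,1,2,3$. We need the classical description of del Pezzo surfaces of degree $1$.

\begin{proposition}[{see \cite[III.3.5]{Ko96}}]\label{prop-classical}
Let $S$ be a non-singular del Pezzo surface of degree $1$ over $K$. Then
\[
\bigoplus_{m\ge0}\mathrm H^0(S,-mK_S)\simeq K[x,y,z,w]/(f),
\]
where $f$ is homogeneous of degree $6$ and contains the monomials $w^2$ and $z^3$.
\end{proposition}

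\section{Weierstrass equations}\label{section-2}

We begin with the usual normal form.

\begin{lem}\label{lem-normal}
Let $\OOO\supset\QQ$ be a field or a discrete valuation ring. Let $A=\OOO[x,y,z,w]/(f)$, where $f$ is homogeneous of degree $6$ and the coefficients of $w^2$ and $z^3$ are units. Then the generators $z,w$ can be chosen so that the relation is
\begin{equation}\label{eq-W}
w^2=z^3+az+b,\qquad a\in\Sym^4A_1,\quad b\in\Sym^6A_1 .
\end{equation}
Any other such choice is $(\lambda^2z,\lambda^3w)$ for a unit $\lambda\in\OOO$.
\end{lem}

\begin{proof}
Completing the square in $w$ and then the cube in $z$ gives a relation $c_1w^2=c_2z^3+az+b$ with units $c_1,c_2$. Take $c_1c_2z$ and $c_1^2c_2w$ as new generators.

Another choice has the form $z'=\alpha z+q$, $w'=\beta w+\ell z+r$, with units $\alpha,\beta$ and forms $\ell,q,r$ in $x,y$. Its relation is $\beta^2$ times \eqref{eq-W}. Comparing in turn the coefficients of $w$, $z^2$ and $z^3$, we get $\ell=r=0$, $q=0$ and $\alpha^3=\beta^2$. Put $\lambda=\beta/\alpha$.
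\end{proof}

For the rest of this section, $\OOO\subset K$ is the local ring of a closed point on a non-singular curve, $t$ is a local parameter, and $W\subset\PP_\OOO(1,1,2,3)$ is defined by \eqref{eq-W}. We assume that the generic fiber of $W$ is non-singular.

\begin{lem}\label{lem-basic}
The scheme $W$ is normal and Gorenstein, and $-K_W$ is ample. Its geometric fibers are reduced and irreducible, and it is smooth over $\OOO$ along $x=y=0$.
\end{lem}

\begin{proof}
The equation is monic in $w$, so $W$ is flat over $\OOO$. It stays irreducible over any field, because a cubic in $z$ is not a square. The locus $x=y=0$ on $W$ is the section $(0:0:1:1)$, along which both the ambient space and $W$ are smooth over $\OOO$. So $W$ is a hypersurface in the smooth locus of $\PP_\OOO(1,1,2,3)$. Hence it is Gorenstein, and $\omega_W\simeq\OOO_W(6-7)$ by adjunction. It is regular in codimension $1$, and thus normal, because the generic fiber is non-singular and the closed fiber is reduced.
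\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop-criterion}
If $W$ is not canonical, then $t^4\mid a$ and $t^6\mid b$.
\end{proposition}

\begin{proof}
Let $D$ be a prime divisor with negative discrepancy on a non-singular birational model of $W$. Put $v=\ord_D$, with $v(0)=\infty$. The centre of $D$ lies in the singular locus of $W$. So $v(t)>0$, and by Lemma \ref{lem-basic} we may assume that the centre meets the chart $y=1$. In particular $v(x)\ge0$. In this chart $a$ and $b$ are polynomials in $x$ of degrees at most $4$ and $6$, and $W$ is the hypersurface
\[
w^2=P,\qquad P=z^3+az+b .
\]
Its canonical sheaf is generated by $\Omega=dt\wedge dx\wedge dz/w$. Thus $\Omega$ has a pole along~$D$.

For non-zero $g\in K[x]$ and $h\in K[x,z]$ we have
\[
\frac{dt}{t}\wedge\frac{dg}{g}\wedge\frac{dh}{h}=\frac{w\,g_x\,h_z}{t\,g\,h}\;\Omega ,
\]
where the subscripts denote partial derivatives. If $s$ is a local equation of $D$, then at the generic point of $D$ each factor on the left is an integer multiple of $ds/s$ plus a regular form. So the left side has at most a simple pole along $D$. Since $\Omega$ has a pole, the coefficient on the right has $v\ge0$:
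\begin{equation}\label{eq-log}
v(g_x/g)+v(h_z/h)\ge v(t)-v(w).
\end{equation}
Taking $h=z$, we see that the integers $v(g/g_x)$, for $g\in K[x]\setminus K$, are bounded above. Let $\delta$ be the largest of them, and put $e=\delta+v(t)$. Note that $\delta\ge v(x)\ge0$. The definition of $\delta$, and \eqref{eq-log} for a polynomial attaining it, give
\begin{align}
v(g_x)&\ge v(g)-\delta &&\text{for all } g\in K[x],\label{eq-dx}\\
v(h_z)&\ge v(h)+e-v(w) &&\text{for all } h\in K[x,z].\label{eq-dz}
\end{align}

Start from $v(P)=2v(w)$ and differentiate three times in $z$. By \eqref{eq-dz},
\[
v(3z^2+a)\ge e+v(w),\qquad v(6z)\ge2e,\qquad 0=v(6)\ge3e-v(w).
\]
Hence $v(w)\ge3e$, $v(z)\ge2e$ and $v(a)\ge4e$. From $b=w^2-z^3-az$ we get $v(b)\ge6e$.

Now differentiate in $x$. By \eqref{eq-dx},
\[
v(\partial_x^ja)\ge4e-j\delta\ge4v(t)\qquad\text{for }0\le j\le4 .
\]
By Taylor's formula, each coefficient of $a$ is a $\QQ[x]$-linear combination of these derivatives. So it has valuation at least $4v(t)$, and is therefore divisible by $t^4$ in $\OOO$. In the same way $v(\partial_x^jb)\ge6v(t)$ for $0\le j\le6$, and $t^6\mid b$.
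\end{proof}

\section{Gorenstein model}\label{section-3}

It remains to choose the equation globally and equivariantly.

\begin{thm}\label{thm-model}
Let $C$ be a non-singular projective $G$-curve. Let $S$ be a non-singular del Pezzo surface of degree $1$ over $K=k(C)$, with an action of $G$ compatible with the action on $K$. Then $S$ is $G$-isomorphic to the generic fiber of a generalised $G$-del Pezzo fibration $\sigma\colon Y\to C$ whose geometric fibers are reduced and irreducible.
\end{thm}

\begin{proof}
By Proposition \ref{prop-classical} and Lemma \ref{lem-normal}, the anticanonical algebra $R$ of $S$ is given by an equation \eqref{eq-W} over $K$. We have $(a,b)\ne(0,0)$, since $S$ is non-singular.

The group $G$ acts $K$-semilinearly on $R$. By the uniqueness in Lemma \ref{lem-normal}, an element $\gamma\in G$ sends $(z,w)$ to $(\lambda_\gamma^2z,\lambda_\gamma^3w)$ with $\lambda_\gamma\in K^*$. Acting on $w/z$ shows that $\lambda_{\gamma\gamma'}=\lambda_\gamma\,\gamma(\lambda_{\gamma'})$. So the formula
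\[
\gamma*r=\lambda_\gamma^{-m}\gamma(r),\qquad r\in R_m,
\]
defines another semilinear action on $R$, which induces the same action on $S=\Proj R$. We use this action from now on. It fixes $z$ and $w$, hence also $a$ and $b$.

Consider the $G$-invariant subsheaf
\[
E_0=\sum_{\gamma\in G}\bigl(\OOO_C\cdot(\gamma*x)+\OOO_C\cdot(\gamma*y)\bigr)
\]
of the constant sheaf $R_1$. It is a vector bundle of rank $2$. For a closed point $c\in C$, let $\ord_ca$ and $\ord_cb$ be the least orders at $c$ of the coefficients of $a$ and $b$ in a basis of the stalk $(E_0)_c$. Put
\[
n_c=\Bigl\lfloor\min\Bigl(\frac{\ord_ca}{4},\frac{\ord_cb}{6}\Bigr)\Bigr\rfloor,
\qquad E=E_0\Bigl(-\sum_c n_c\,c\Bigr)\subset R_1 .
\]
The sum is finite and $G$-invariant, so $E$ is $G$-invariant. If $t$ is a local parameter at $c$, passing from $E_0$ to $E$ multiplies a local basis by $t^{n_c}$. This divides the coefficients of $a$ and $b$ by $t^{4n_c}$ and $t^{6n_c}$. Thus $a$ and $b$ are regular sections of $\Sym^4E$ and $\Sym^6E$, and at no point of $C$ do we have both $t^4\mid a$ and $t^6\mid b$. Define
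\[
Y=\Proj_C\ (\Sym^\bullet E)[z,w]/(w^2-z^3-az-b).
\]
This is a projective $G$-variety over $C$ with generic fiber $S$. It is canonical by Proposition \ref{prop-criterion}, and has the other required properties by Lemma \ref{lem-basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} and Corollary \ref{cor-B}]
Apply Theorem \ref{thm-model} to $C'$ and $S=X_\eta$. The identification of the generic fibers defines $\chi$, and only \eqref{item-fact} is left to prove. Let $D$ be a Weil divisor on $Y$. If $D$ is $G$-invariant, then $D|_S\sim mK_S$ by \eqref{eq-P}. If $\Pic S$ has rank $1$, the same holds for any $D$, since $K_S^2=1$. Then $D-mK_Y$ is linearly equivalent to a divisor supported in fibers. The fibers are reduced and irreducible, so this divisor is a pull-back from $C'$. As $K_Y$ is Cartier, so is $D$.
\end{proof}

\section{The relative projective space}\label{section-4}

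Now let $\sigma\colon Y\to C$ be any generalised $G$-del Pezzo fibration of degree $1$. Its generic fiber may be singular. Put
\[
L=\OOO_Y(-K_Y),\qquad A_m=\sigma_*L^m,\qquad A=\bigoplus_{m\ge0}A_m ,
\]
so that $Y=\Proj_CA$. We use the Kawamata--Viehweg theorem in the following form: if $Y$ is canonical, $D$ is Cartier and $D-K_Y$ is $\sigma$-ample, then $R^i\sigma_*\OOO_Y(D)=0$ for $i>0$ (see \cite[1-2-5]{KMM}).

\begin{proposition}\label{prop-algebra}
For each closed point $c\in C$, the stalk $A_c$ is the graded $\OOO_{C,c}$-algebra with generators $x,y,z,w$ and one relation of the form \eqref{eq-W}.
\end{proposition}

\begin{proof}
Let $F$ be the fiber over $c$, let $\kappa$ be the residue field, and put $R=\bigoplus_{m\ge0}\mathrm H^0(F,L^m)$. By vanishing and base change, $\mathrm H^1(F,L^m)=0$ for $m\ge0$ and $R=A_c\otimes\kappa$. Riemann--Roch on the generic fiber gives $\dim R_m=\operatorname{rk}A_m=m(m+1)/2+1$.

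The surface $F$ is Cohen--Macaulay and has degree $1$ with respect to the ample line bundle $L$. Hence it is reduced and irreducible. Let $x,y$ be a basis of $R_1$. For the same reason the curve $Z=\{x=0\}\subset F$ is reduced and irreducible, and $y$ cuts out a single reduced $\kappa$-point $p$ on it. In particular $\mathrm H^0(Z,\OOO_Z)=\kappa$. Together with the vanishing of $\mathrm H^1$, this gives $R/(x)=\bigoplus_{m\ge0}\mathrm H^0(Z,L^m)$. Therefore $x,y$ is a regular sequence in $R$, and
\[
R/(x,y)\subset\bigoplus_{m\ge0}L^m|_p\simeq\kappa[s].
\]
The dimensions of the graded pieces of $R/(x,y)$ are the second differences of the $\dim R_m$, that is $1,0,1,1,1,\dots$. So $R/(x,y)=\kappa[s^2,s^3]$.

Lift $x,y,s^2,s^3$ to homogeneous elements $x,y,z,w$ of $A_c$. They generate $A_c$ by Nakayama's lemma. The relation $(s^3)^2=(s^2)^3$ lifts to a relation $f$ of degree $6$ in which $w^2$ and $z^3$ have unit coefficients. The surjection $\OOO_{C,c}[x,y,z,w]/(f)\to A_c$ is an isomorphism, because in degree $m$ both sides are free of rank $m(m+1)/2+1$. Now apply Lemma \ref{lem-normal}.
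\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Take $z,w\in A_c$ as in Proposition \ref{prop-algebra}. By Lemma \ref{lem-normal} over $K$, the lines $Kz\subset(A_2)_\eta$ and $Kw\subset(A_3)_\eta$ are independent of $c$ and $G$-invariant. So $L_2=A_2\cap Kz$ and $L_3=A_3\cap Kw$ are $G$-invariant line bundles, and their stalks at each point contain the corresponding generators $z$ and $w$. Hence $\Sym^\bullet(A_1\oplus L_2\oplus L_3)\to A$ is surjective, where the summands have degrees $1,2,3$. This gives a $G$-equivariant closed embedding
\[
Y\hookrightarrow\PP_C(1,1,2,3):=\Proj_C\Sym^\bullet(A_1\oplus L_2\oplus L_3).\qedhere
\]
\end{proof}

\section{$\QQ$-factoriality}\label{section-5}

We show that $G\QQ$-factoriality in Theorem \ref{thm-A} cannot be replaced by ordinary $\QQ$-factoriality. Let $k=\mathbb C$, $C=\PP^1$ and $K=\mathbb C(t)$. Consider the non-singular surface
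\[
S=\{w^2=z^3+y^4z+t^2x^6\}\subset\PP_K(1,1,2,3),
\]
with $G=\mathbb Z/2$ acting by $w\mapsto-w$. Since $S/G=\PP_K(1,1,2)$, we have $(\Pic S)^G=\mathbb ZK_S$. So the model of $S$ given by Theorem \ref{thm-model} satisfies the assumptions on $X$ in Theorem \ref{thm-A}.

\begin{proposition}\label{prop-example}
No generalised $G$-del Pezzo fibration $Y\to\PP^1$ with generic fiber $S$ is $\QQ$-factorial.
\end{proposition}

\begin{proof}
Work over the local ring $\OOO$ of the point $t=0$. By Proposition \ref{prop-algebra}, $Y$ has an equation \eqref{eq-W} in some generators $x',y',z',w'$. By Lemma \ref{lem-normal}, $(z',w')=(\lambda^2z,\lambda^3w)$ with $\lambda\in K^*$. Dividing the generators of degree $m$ by $\lambda^m$ does not change $Y$, so we may assume $\lambda=1$. Write $x=\alpha x'+\beta y'$. The form $t^2x^6$ has coefficients in $\OOO$ with respect to $x',y'$. Hence $t^2\alpha^6,t^2\beta^6\in\OOO$, and so $\alpha,\beta\in\OOO$. Therefore the divisors
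\[
D_\pm=\{z=0,\ w=\pm tx^3\}\subset Y
\]
are both isomorphic to $\PP^1_\OOO$, and have the same closed fiber $\Gamma$.

Their generic fibers $\ell_\pm$ are smooth rational curves of anticanonical degree $1$, with $\ell_++\ell_-\sim-2K_S$. So $\ell_+^2=-1$ and $\ell_+\cdot\ell_-=3$. Suppose that $mD_+$ is Cartier for some $m>0$. Specialising inside $D_+$ gives $mD_+\cdot\Gamma=-m$, while specialising inside $D_-$ gives $mD_+\cdot\Gamma=3m$. This is a contradiction.
\end{proof}

In this example $\Pic Y\to\Pic Y_\eta$ is not surjective, whereas the argument for ordinary $\QQ$-factoriality in \cite[Lemma 4.4]{Lo} takes it to be so. The example applies to Corollary \ref{cor-B} as well: since $(\Pic S)^G$ has rank $1$, the equivariant MMP over $\PP^1$ produces a $G\QQ$-del Pezzo fibration with generic fiber $S$.

\begin{remark}\label{rem-cartier}
The same surface shows that the assumption on $\Pic^G(X/C)$ cannot be restricted to Cartier divisors, even for trivial $G$. In the proof of Theorem \ref{thm-model} replace $E$ by $E(c)$ for some point $c$. We get a normal Gorenstein model $X$ of $S$ whose fiber over $c$ is $w^2=z^3$. The normalisation of this fiber is $\PP^2$, and $-K_X$ pulls back to $\OOO_{\PP^2}(1)$. So any Cartier divisor $D$ on $X$, after adding a multiple of $K_X$, satisfies $D^2=D\cdot K_X=0$ on this fiber, and hence on $S$. By the Hodge index theorem $D|_S\sim0$. Thus $K_X$ and the fibers generate the Cartier divisor classes on $X$. Yet $S$ has no $\QQ$-factorial Gorenstein model, since the proof of Proposition \ref{prop-example} does not use the group.
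\end{remark}

\end{document}
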